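\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[hidelinks]{hyperref}

\newcommand{\Pbb}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Leb}{Leb}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{Minimal distance between orbits without mixing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the limit law of the minimal distance between two independent orbit
segments of length $n$. Earlier results give the decay exponent of this
distance, using fast mixing of the map or of an induced map. We show that no
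mixing assumption is needed for smooth hyperbolic measures: if a $C^2$
diffeomorphism of a $d$-dimensional manifold preserves an ergodic measure with
nonzero Lyapunov exponents and square integrable density, then $n^{2/d}$ times
the minimal distance converges to an explicit Weibull law. This covers every
ergodic component of the Pesin set of a conservative diffeomorphism. The method
also applies to hyperbolic billiards and intermittent maps, and it gives an
almost sure bound for every hyperbolic SRB measure.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results}

Let $T$ be a map of a closed Riemannian manifold $M$ of dimension $d$,
preserving an ergodic probability measure $\mu$. Choose $x$ and $y$
independently with law $\mu$. This article describes the closest encounter
between their orbits up to time $n$,
\[
  m_n(x,y)=\min_{0\le i,j<n}\dist(T^ix,T^jy).
\]
Its size is related to the correlation dimension $D_2$ of $\mu$, which is the
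limit as $r\to0$ of $\log\int\mu(B(z,r))\dd\mu(z)/\log r$ when it exists. We
write $\underline D_2$ for the lower limit. Barros, Liao and
Rousseau~\cite{BLR} proved that $-\log m_n/\log n\to2/D_2$ almost surely for a
large class of exponentially mixing systems. Gou\"ezel, Rousseau and
Stadlbauer~\cite{GRS} obtained this under stretched exponential mixing, and
showed that a second, quenched dimension competes with $D_2$ in random
dynamical systems.

These results leave two questions open, already for a single map. The first is
the law of $m_n$, which they determine only up to a factor $n^{o(1)}$. The
second is whether a rate of mixing is needed. One might expect so, since the
encounter takes place at a polynomially small scale. This would rule out a
general theorem for diffeomorphisms with nonzero Lyapunov exponents, for which
no rate is available.

We answer both questions for absolutely continuous measures. A measure is
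called hyperbolic if none of its Lyapunov exponents vanishes. When
$\mu=h\vol$, set
\begin{equation}\label{eq:K}
  K=\int_M h(z)^2\,
  \Leb\bigl\{v\in T_zM: |v|\le1,\ |D_zT^iv|>1\text{ for all }i\ge1\bigr\}
  \dd\vol(z).
\end{equation}

\begin{thm}\label{thm:main}
Let $T$ be a $C^2$ diffeomorphism of $M$, and let $\mu=h\vol$ be an ergodic
hyperbolic invariant probability measure with $h\in L^2(\vol)$. Then
$0<K<\infty$ and, for every $t>0$,
\begin{equation}\label{eq:main}
  \mu^{\otimes2}\bigl\{(x,y): n^{2/d}m_n(x,y)>t\bigr\}
  \xrightarrow[n\to\infty]{} e^{-Kt^d}.
\end{equation}
Moreover, $-\log m_n/\log n\to2/d$ almost surely.
\end{thm}

The measure is not assumed to be mixing. Suppose for instance that $T$
preserves the volume. By Pesin's theorem~\cite{Pesin}, the set of points with
nonzero exponents is, up to a null set, a countable union of ergodic components
of positive volume. Theorem~\ref{thm:main} applies to each of them, with no
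further hypothesis. If $x$ and $y$ are drawn from two different components,
then $n^{2/d}m_n\to\infty$ in probability, by a union bound and the Lebesgue
density theorem. The behavior of $m_n$ at the scale $n^{-2/d}$ is thus
determined on the whole Pesin set of every $C^2$ conservative diffeomorphism.
A single zero exponent can destroy both conclusions, see
Paragraph~\ref{subsec:tori}.

The almost sure statement is a special case of a result that includes
dissipative systems. Recall that an ergodic hyperbolic measure has an almost
everywhere constant pointwise dimension~\cite{BPS}.

\begin{thm}\label{thm:SRB}
Let $\mu$ be an ergodic hyperbolic SRB measure of a $C^2$ diffeomorphism, with
pointwise dimension $D$. Then, for $\mu^{\otimes2}$-almost every $(x,y)$,
\[
  \frac2D\le\liminf_{n\to\infty}\frac{-\log m_n(x,y)}{\log n}
  \le\limsup_{n\to\infty}\frac{-\log m_n(x,y)}{\log n}\le\frac2{\underline D_2}.
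\]
\end{thm}

The last inequality holds for every invariant measure~\cite[Theorem~1]{BLR};
the new part is the first one. A density in $L^2$ gives $D=\underline D_2=d$.

Let us compare these statements with the literature. Limit laws are classical
for independent points~\cite{SB} and for the matching of independent
letters~\cite{AGW,DKZ}. For maps, they are known for simultaneous encounters,
that is, for the minimum over $i=j$: see Coelho and Collet~\cite{CC} for
expanding circle maps, and Aimino, Caby, Freitas and Pinho~\cite{ACFP} for
piecewise expanding maps with a spectral gap. Finer almost sure asymptotics are
studied in~\cite{KKP,Sha}, and pair correlations of orbits in~\cite{BT}.
Rousseau and Todd~\cite{RT} reach slowly mixing systems by transferring the
exponent from a well-behaved induced map. To our knowledge, the law of $m_n$
was not known even for Anosov diffeomorphisms. Our limit law is restricted to
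absolutely continuous measures and to a single map. We do not treat the law for
singular measures, nor the random systems of~\cite{GRS}.

Here is why no rate is needed. Fix $y$, and let $A$ be the union of the balls
of radius $tn^{-2/d}$ around its first $n$ iterates. We want the law of the
time at which the orbit of $x$ enters $A$, a set of measure about $1/n$.
Hyperbolicity and ergodicity give a loss of memory with an error that is small
in $L^1(\mu)$. For a given set $A$ this is useless, since the error could be
concentrated on $A$. But $A$ is random, independent of $x$, and contains any
given point with probability $O(1/n)$. On average over $y$, the error on $A$ is
therefore small compared to $1/n$. It remains to understand the returns to $A$
within $O(\log n)$ steps. A linearization argument shows that they come only
from two orbits that have not yet separated, which explains the condition on
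$v$ in~\eqref{eq:K}.

Several ingredients are borrowed. The recursion for hitting times is that of
Hirata, Saussol and Vaienti~\cite{HSV}, and counting a cluster at its last
point goes back to O'Brien~\cite{OB}. That ergodicity is enough to change the
initial density, for almost invariant events, is an idea of Eagleson, developed
and applied to hitting times by Zweim\"uller~\cite{Zw1,Zw2}. Averaging over an
independent target also appears in the study of waiting times~\cite{MS} and of
Poisson generic sequences~\cite{ABM}.

\subsection{The technical assumptions}

The proofs use only two properties of the system, which also make sense for
maps that are not invertible or have singularities. From now on $T$ is
measurable and $\mu$ is ergodic. We work in the natural extension, the space of
full orbits $x=(x_i)_{i\in\Z}$ with $x_{i+1}=Tx_i$. It carries the shift
$\sigma$ and an ergodic measure $\Pbb$, under which each $x_i$ has law $\mu$.

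\begin{definition}\label{def:product}
The system has a product structure if there are random variables $u$ and $s$ on
the natural extension, with values in standard Borel spaces, such that:
\begin{enumerate}
\item[(a)] $u\circ\sigma^{-1}$ is a measurable function of $u$.
\item[(b)] There are $c>0$, finite measurable functions $C^\pm$ and
  measurable $M$-valued maps $p_{\pm k}$ such that, almost surely, for all
  $k\ge1$,
  \[
    \dist(x_{-k},p_{-k}(u))\le C^-(u)e^{-ck},\qquad
    \dist(x_k,p_k(s))\le C^+(x)e^{-ck}.
  \]
\item[(c)] The law of $(u,s)$ has a density $G(u,s)$ with respect to the
  product of its marginals.
\end{enumerate}
\end{definition}

One should think of $u$ as the unstable leaf of the orbit, which determines its
remote past, and of $s$ as its stable leaf. No bound on $G$ or $C^\pm$ is
required.

For the second property, embed $M$ isometrically in some $\R^N$, and regard
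$D_zT$ as an endomorphism of $\R^N$ that vanishes on the normal space at $z$.

\begin{definition}\label{def:tempered}
The map $T$ is tempered if there are $\alpha\in(0,1]$ and a function
$\varrho:M\to(0,1]$ with $\log\varrho\in L^1(\mu)$ such that, for $\mu$-almost
every $z$, the map $T$ is $C^1$ on $B(z,\varrho(z))$, and both the norm and the
$\alpha$-H\"older constant of $DT$ on this ball are at most $1/\varrho(z)$.
\end{definition}

For a tempered map, the top Lyapunov exponent
$\lambda=\lim k^{-1}\log\|D_zT^k\|$ exists and is almost everywhere constant.
Theorems~\ref{thm:main} and~\ref{thm:SRB} follow from the next two statements,
by Proposition~\ref{prop:pesin} below.

\begin{thm}\label{thm:law}
Assume that the system has a product structure, that $T$ is tempered with
$\lambda>0$, and that $\mu=h\vol$ with $h\in L^2(\vol)$. Then $0<K<\infty$ and,
for every $t>0$, the function $y\mapsto\mu\{x:n^{2/d}m_n(x,y)>t\}$ converges in
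$L^1(\mu)$ to $e^{-Kt^d}$.
\end{thm}

In particular, the limit law persists when one of the two orbits is frozen.

\begin{thm}\label{thm:as}
Assume that the system has a product structure. Let $D>0$ be such that
$\limsup_{r\to0}\log\mu(B(z,r))/\log r\le D$ for $\mu$-almost every $z$. Then
$\liminf(-\log m_n/\log n)\ge2/D$ almost surely.
\end{thm}

\subsection{More fine-grained results}\label{subsec:fine}

Theorem~\ref{thm:law} splits into three statements with different hypotheses.
In all of them $\mu=h\vol$, but $h$ need not be square integrable. Balls are
closed. A Borel set $H$ is called \emph{regular} if
$\mu(B(z,\rho))\le C\rho^d$ for some $C$, all $z\in H$ and all $\rho>0$. Then
$h$ is essentially bounded on $H$. Fix such a set, fix $t>0$, and put
\[
  r=tn^{-2/d},\qquad L=\lceil 5c^{-1}\log n\rceil,\qquad
  A=A_n(y)=\bigcup_{0\le j<n,\ T^jy\in H}B(T^jy,r).
\]
For $k\ge1$, consider the following functions of $y$:
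\begin{align*}
  q_n&=\mu\{z:T^iz\notin A\text{ for all }0\le i<n\},\\
  \kappa_{n,k}&=\mu\{z\in A:T^iz\notin A\text{ for all }1\le i\le k\},\\
  b_{n,k}&=\mu\{z\in A:T^iz\in A\text{ for some }k<i\le3L\}.
\end{align*}
The first statement says that the entrance time to $A$ is nearly exponential,
up to an error due to short returns.

\begin{prop}\label{prop:exp}
Assume that the system has a product structure. For every $k$,
\[
  \int|q_n-(1-\kappa_{n,k})^n|\dd\mu\le n\int b_{n,k}\dd\mu+o(1)
  \qquad(n\to\infty).
\]
\end{prop}

The other two control this error and identify the rate. Define
\[
  K_{H,k}=\int_H h(z)^2\Leb\bigl\{|v|\le1: |D_zT^iv|>1
  \text{ whenever }1\le i\le k\text{ and }T^iz\in H\bigr\}\dd\vol(z),
\]
and let $K_H$ be the decreasing limit of $K_{H,k}$ as $k\to\infty$.

\begin{prop}\label{prop:short}
Assume that the system has a product structure and that $T$ is tempered with
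$\lambda>0$. Then $\lim_{k\to\infty}\limsup_{n\to\infty}n\int b_{n,k}\dd\mu=0$.
\end{prop}

\begin{prop}\label{prop:rate}
Under the assumptions of Proposition~\ref{prop:short}, for every $k$, one has
$n\kappa_{n,k}\to K_{H,k}t^d$ in $L^1(\mu)$.
\end{prop}

Letting $n$ and then $k$ tend to infinity in the three propositions, we obtain
\begin{equation}\label{eq:H}
  q_n\to e^{-K_Ht^d}\quad\text{in }L^1(\mu).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:law}]
The regular sets $H_a=\{z:\mu(B(z,\rho))\le a\rho^d\text{ for all }\rho>0\}$
increase with $a$ to a set of full measure, by the Lebesgue differentiation
theorem. Dominated convergence gives $K_{H_a}\to K\le C\|h\|_2^2$. The
probability that $\dist(T^ix,T^jy)\le r$ for some $i,j<n$ with
$T^jy\notin H_a$ is at most
\[
  n^2\int_{M\setminus H_a}\mu(B(z,r))h(z)\dd\vol(z)
  \le Ct^d\,\|h\|_2\,\|h1_{M\setminus H_a}\|_2 .
\]
This tends to $0$ as $a\to\infty$, uniformly in $n$, so the convergence follows
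from~\eqref{eq:H}.

It remains to see that $K>0$. The critical values of $T$ have zero volume, so
$D_zT$ is invertible $\mu$-almost everywhere. Suppose that $K=0$. Then the set
of $(z,v)$ appearing in~\eqref{eq:K} is null for $\mu\otimes\Leb$, and so are
its preimages under the iterates of $DT$. But $|D_zT^iv|\to\infty$ for almost
every $(z,v)$, by Oseledets' theorem. So almost every $(z,v)$ with $|v|\le1$
visits this set, at the last time its norm is at most $1$. This is a
contradiction.
\end{proof}

Section~\ref{sec:examples} checks the assumptions in examples, and
Section~\ref{sec:proofs} contains the proofs. Proposition~\ref{prop:exp} is
proved in Paragraph~\ref{subsec:exp}, Propositions~\ref{prop:short}
and~\ref{prop:rate} in Paragraph~\ref{subsec:short}, and Theorem~\ref{thm:as}
in Paragraph~\ref{subsec:as}.

\section{Examples}\label{sec:examples}

\subsection{Diffeomorphisms and billiards}

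A $C^2$ diffeomorphism is tempered, with $\varrho$ constant. An ergodic measure
is an SRB measure if $\lambda>0$ and its conditional measures on unstable
manifolds are absolutely continuous. Absolutely continuous ergodic hyperbolic
measures are SRB measures~\cite{Pesin,BP}. It therefore suffices to prove the
following.

\begin{prop}\label{prop:pesin}
An ergodic hyperbolic SRB measure of a $C^2$ diffeomorphism has a product
structure.
\end{prop}

\begin{proof}
We use two standard facts of Pesin theory. Below, $c>0$ is smaller than the
absolute values of all the Lyapunov exponents.

First, by Ledrappier and Strelcyn~\cite{LS}, there is a measurable partition
$\xi$ subordinate to the unstable manifolds such that $T^{-1}\xi$ refines
$\xi$. Almost every atom lies in an iterate of a local unstable manifold, so
its image under $T^{-k}$ has diameter $O(e^{-ck})$. The SRB property says that
the conditional measures on the atoms are absolutely continuous with respect to
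the volume of the leaves.

Second, the stable lamination is absolutely continuous~\cite{Pesin,BP}. More
precisely, a set of full measure splits into countably many Borel sets $R_a$,
each with a $C^1$ disc $W_a$, with the following properties. The local stable
manifold of each $z\in R_a$ meets $W_a$ in a single point $\pi_a(z)$, and
$\dist(T^kz,T^k\pi_a(z))=O(e^{-ck})$. If $W$ is the local unstable manifold of
a point of $R_a$, then $\pi_a$ sends the volume on $W\cap R_a$ to a measure
that is absolutely continuous with respect to the volume of $W_a$.

Let $u$ be the atom of $\xi$ containing $x_0$, and let $s=(a,\pi_a(x_0))$ when
$x_0\in R_a$. Let $p_{-k}(u)$ be the image under $T^{-k}$ of a measurably
chosen point of $u$, and let $p_k(s)=T^k\pi_a(x_0)$. Then (a) and (b) hold. The
intersection of an atom with $R_a$ is covered by countably many local unstable
manifolds of points of $R_a$. So the law of $s$ given $u$ has a density
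$g(u,\cdot)$ with respect to one fixed $\sigma$-finite measure, the volume on
the disjoint union of the $W_a$. The law of $s$ has density
$\bar g=\int g(u,\cdot)\dd\Pbb$, and (c) holds with $G=g/\bar g$.
\end{proof}

Katok and Strelcyn~\cite{KS} establish the same two facts for a class of maps
with singularities that includes planar billiards bounded by finitely many
analytic arcs. The derivatives of such a map are bounded by a negative power of
the distance to the singular set, and the logarithm of this distance is
integrable. So the map is tempered, once its phase space is placed in a closed
surface. The invariant density of a billiard map is bounded. Hence the
conclusions of Theorem~\ref{thm:main} hold, with $d=2$, on every ergodic
component with nonzero exponents. An example is the stadium~\cite{Bun}, which
mixes only polynomially.

\subsection{Two explicit examples on tori}\label{subsec:tori}

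Let $T$ be the automorphism of $\R^2/\Z^2$ given by
$\bigl(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\bigr)$, with the Lebesgue
measure. The matrix is symmetric, with eigenvalues $\Lambda^{\pm1}$ where
$\Lambda=(3+\sqrt5)/2$. So $i\mapsto|T^iv|^2$ is convex, and the condition
in~\eqref{eq:K} reduces to $|v|\le1<|Tv|$. The unit disc meets the concentric
ellipse with semi-axes $\Lambda^{\pm1}$ in a set of area $4\arctan(1/\Lambda)$.
Therefore
\[
  \mu^{\otimes2}\{n\,m_n>t\}\to
  \exp\bigl(-(\pi-4\arctan(1/\Lambda))\,t^2\bigr).
\]
For independent uniform points, the constant would be $\pi$.

Now take the product of this map with the rotation by an irrational number $a$
such that $|a-p/q|\le q^{-10}$ for infinitely many fractions $p/q$. This is an
ergodic analytic volume preserving diffeomorphism of $\R^3/\Z^3$, with one zero
exponent. Let $n=q^5$. For $i,j<n$, the third coordinates of $T^ix$ and $T^jy$
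differ by a number within $q^{-5}$ of $x^{(3)}-y^{(3)}+q^{-1}\Z$. So
$m_n\ge q^{-2}=n^{-2/5}$ with probability at least $1-4/q$. As $2/5<2/3$, both
conclusions of Theorem~\ref{thm:main} fail.

\subsection{Intermittent maps}

The convergence~\eqref{eq:H} can give the limit law even when $h\notin L^2$.
For $0<\gamma<1$, consider the map of $[0,1]$ defined by
$Tz=z(1+2^\gamma z^\gamma)$ on $[0,1/2]$ and $Tz=2z-1$ on $Y=(1/2,1]$. It has an
ergodic invariant density $h(z)\asymp z^{-\gamma}$, and its first return map to
$Y$ has full branches and bounded distortion~\cite{LSV,Young}. For
$\gamma\ge1/2$, the density is not square integrable and correlations are not
summable.

\begin{prop}
For every $\gamma\in(0,1)$ and $t>0$,
\[
  \mu^{\otimes2}\{n^2m_n>t\}\to e^{-Kt},\qquad
  K=2\int_0^1h^2\Bigl(1-\frac1{T'}\Bigr)\dd z<\infty .
\]
\end{prop}

\begin{proof}
View $[0,1]$ as an arc of a longer circle. The map is tempered, with $\varrho$
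a small multiple of the distance to $\{0,1/2,1\}$, and $\lambda>0$. Take
$u=(1_Y(x_{-k}))_{k\ge1}$ and $s=x_0$, so that (a) holds. The two inverse
branches have Lipschitz constants $1$ and $1/2$, so (b) follows from Birkhoff's
theorem. Given that $x_0\in Y$, and given any finite number of previous return
times, $x_0$ has a uniformly bounded density, by bounded distortion. By
martingale convergence this remains true given all previous return times. In
general $x_0=T^jx_{-j}$, where $-j<0$ is the last negative time spent in $Y$.
Given $u$, the law of $x_{-j}$ is one of the above laws, conditioned on an event
of positive probability. So the law of $x_0$ given $u$ is absolutely continuous,
which gives (c).

Apply~\eqref{eq:H} to $H=[\delta,1]$, with $\delta$ small. Since $T'\ge1$, we
have $K_H=2\int_Hh^2(1-1/(T^\tau)')$, where $\tau$ is the return time to $H$.
Now $\tau=1$ outside an interval of length $\delta/2$ adjacent to $1/2$, where
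$h$ is bounded. So $K_H\to K$ as $\delta\to0$. The integral $K$ is finite
because $1-1/T'=O(z^\gamma)$.

It remains to bound the probability that $|x_i-y_j|\le r$ and $y_j<\delta$ for
some $i,j<n$. For large $n$, both points then lie in $[0,2\delta]$. Decrease $i$
and $j$ together, as long as both are positive and neither predecessor lies in
$Y$. The two points stay in $[0,2\delta]$, within distance $r$ of each other.
The probability of stopping at $i=0$ or $j=0$ is at most $2\mu([0,2\delta])$.
Otherwise one of the two points has just left $Y$, and the image of $\mu|_Y$
has a bounded density. So this case has probability at most
$Cn^2r\,\mu([0,2\delta])$. The total is $O(\mu([0,2\delta]))$ uniformly in $n$,
and we let $\delta\to0$.
\end{proof}

\section{Proofs}\label{sec:proofs}

\subsection{Preliminaries}

We begin with the loss of memory. It requires only (c) and ergodicity.

\begin{lem}\label{lem:memory}
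There are functions $\delta_\eta(u)\ge0$, for $\eta>0$, with
$\int\delta_\eta(u)\dd\Pbb\to0$ as $\eta\to0$, such that
\[
  |\Pbb(F\mid u)-\Pbb(F)|\le\delta_\eta(u)
\]
for every event $F$ determined by $s$ with
$\Pbb(F\triangle\sigma^{-1}F)\le\eta$. The same holds with $u$ and $s$
exchanged.
\end{lem}

\begin{proof}
For almost every value of $u$, the function $g_u(x)=G(u,s(x))-1$ is integrable
with mean zero, and $\Pbb(F\mid u)-\Pbb(F)=\int_Fg_u\dd\Pbb$. Let
$\delta_\eta(u)\le2$ be the supremum of $|\int_Fg_u\dd\Pbb|$ over all events $F$
with $\Pbb(F\triangle\sigma^{-1}F)\le\eta$. It is measurable, being a continuous
function of $g_u\in L^1$. By ergodicity, the functions
$\psi-\psi\circ\sigma^{-1}$ with $\psi$ bounded are dense among the mean zero
functions of $L^1(\Pbb)$. If such a function is within $\epsilon$ of $g_u$, then
$\delta_\eta(u)\le\epsilon+\|\psi\|_\infty\eta$. So $\delta_\eta(u)\to0$ for
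almost every $u$, and dominated convergence applies. The argument is symmetric
in $u$ and $s$.
\end{proof}

We turn to the geometric estimate. Assume that $T$ is tempered with
$\lambda>0$, and fix $0<\epsilon<\lambda/2$. Call a point $z$ \emph{$m$-good} if
the conditions of Definition~\ref{def:tempered} hold at $z,\dots,T^mz$ and, for
all $i,j\ge0$ with $i+j\le m$,
\[
  \|D_{T^iz}T^j\|\le e^{\lambda j+\epsilon m},\qquad
  \varrho(T^iz)\ge e^{-\epsilon m},\qquad
  \|D_zT^m\|\ge e^{(\lambda-\epsilon)m}.
\]

\begin{lem}\label{lem:good}
Almost surely, $x_0$ and $x_{-m}$ are $m$-good for all large $m$.
\end{lem}

\begin{proof}
Birkhoff's theorem gives $\log\varrho(x_i)=o(|i|)$. The third inequality follows
from Kingman's theorem, applied to $\sigma$ and to $\sigma^{-1}$. For the first
one, let
$\beta(x)=\log\sup_{j\ge0}\|D_{x_0}T^j\|e^{-(\lambda+\epsilon/2)j}$, which is
finite and nonnegative. We have $\beta-\beta\circ\sigma\le-\log\varrho(x_0)$, so
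the Birkhoff averages of $\beta-\beta\circ\sigma$ converge almost surely in both
time directions. They tend to $0$ in probability, hence
$\beta(\sigma^ix)=o(|i|)$. This gives the first inequality.
\end{proof}

The next lemma holds for times $m$ far beyond the time at which a ball of
radius $r$ reaches a macroscopic size.

\begin{lem}\label{lem:linear}
There is $C$ such that, for all large $m$, all small $r$ and all $w,w'\in M$,
\[
  \vol\{z\in B(w,r): z\text{ is $m$-good},\ T^mz\in B(w',r)\}
  \le Cr^d\bigl(e^{-\lambda m/2}+re^{8\epsilon m/\alpha}\bigr).
\]
\end{lem}

\begin{proof}
Let $\ell=\min(r,e^{-(\lambda+7\epsilon/\alpha)m})$, and let $z$ be $m$-good. We
claim that, for $1\le j\le m$, the map $T^j$ is $C^1$ on $B(z,\ell)$ and
\begin{equation}\label{eq:linear}
  \|D_{z'}T^j-D_zT^j\|\le e^{\lambda j-2\epsilon m}
  \qquad\text{for }z'\in B(z,\ell).
\end{equation}
Assume this for smaller values of $j$. For $i<j$, we get
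$\|D_{z'}T^i\|\le2e^{\lambda i+\epsilon m}$ on the ball, and therefore
\[
  \dist(T^iz,T^iz')\le2e^{-6\epsilon m/\alpha}\le\varrho(T^iz).
\]
So the matrices $J_i=D_{T^iz}T$ and $J_i'=D_{T^iz'}T$ satisfy
$\|J_i'-J_i\|\le2e^{-5\epsilon m}$. In the identity
\[
  D_{z'}T^j-D_zT^j=\sum_{i<j}J_{j-1}\dotsm J_{i+1}\,(J_i'-J_i)\,J'_{i-1}\dotsm J'_0,
\]
each term has norm at most $4e^{\lambda j-3\epsilon m}$. This
proves~\eqref{eq:linear}, as $4m\le e^{\epsilon m}$ for large $m$.

Choose unit vectors $v\in T_zM$ and $v'\in\R^N$ with
$\langle v',D_zT^mv\rangle\ge e^{(\lambda-\epsilon)m}$. Use exponential
coordinates on $B(z,\ell)$. The tangent vectors to the lines parallel to $v$
differ from $v$ by $O(\ell)$. By~\eqref{eq:linear}, the derivative of
$\langle v',T^m\rangle$ along these lines is at least
\[
  e^{(\lambda-\epsilon)m}-C\ell e^{(\lambda+\epsilon)m}-2e^{(\lambda-2\epsilon)m}
  \ge\tfrac12e^{(\lambda-\epsilon)m}.
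\]
Each line thus meets $T^{-m}B(w',r)$ in a set of length at most
$4re^{-(\lambda-\epsilon)m}$. Hence $B(z,\ell)\cap T^{-m}B(w',r)$ has volume at
most $C\ell^{d-1}re^{-(\lambda-\epsilon)m}$.

A maximal $\ell$-separated set of $m$-good points of $B(w,r)$ has at most
$C(r/\ell)^d$ elements, and the balls of radius $\ell$ around them cover all
these points. The total volume is at most
$Cr^d(r/\ell)e^{-(\lambda-\epsilon)m}$, which gives the result.
\end{proof}

In the next two paragraphs we use the notation of Paragraph~\ref{subsec:fine}.
Constants may depend on $t$ and $H$, and $n$ is large enough that
$n^{-4}\le r$. Since $H$ is regular,
\begin{equation}\label{eq:regular}
  \mu(B(z,\rho))\le C\rho^d\qquad\text{whenever }\dist(z,H)\le\rho.
\end{equation}
This gives the two bounds on which the argument rests:
\begin{equation}\label{eq:spread}
  \mu(A_n(y))\le\frac Cn\ \text{ for every }y,\qquad
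  \mu\{y:z\in A_n(y)\}\le\frac Cn\ \text{ for every }z.
\end{equation}
Finally, let $Z_n$ be the event that, for all $i\ge L$,
\[
  \dist(x_{-i},p_{-i}(u))\le n^{-4}\quad\text{and}\quad
  \dist(x_i,p_i(s))\le n^{-4}.
\]
As $e^{-cL}\le n^{-5}$, property (b) gives $\Pbb(Z_n^c)\to0$.

\subsection{The exponential law}\label{subsec:exp}

\begin{proof}[Proof of Proposition~\ref{prop:exp}]
Write $\kappa=\kappa_{n,k}$ and $b=b_{n,k}$, and assume that $L\ge k$. Fix $y$,
so that $\Pbb$ refers to the orbit $x$ only. Let
$a_m=\Pbb(x_i\notin A\text{ for }0\le i<m)$. Then $a_0=1$ and $a_n=q_n$, so
\begin{equation}\label{eq:telescope}
  |q_n-(1-\kappa)^n|\le\sum_{m<n}|a_m-a_{m+1}-\kappa a_m|.
\end{equation}
By stationarity,
$a_m-a_{m+1}=\Pbb(x_0\in A,\ x_i\notin A\text{ for }1\le i\le m)$. Each term of
the sum is thus at most $\mu(A)$, and those with $m<3L$ contribute $O(L/n)$.

For $3L\le m<n$, consider the events
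\begin{align*}
  E&=\{x_{-2L}\in A,\ x_{-2L+i}\notin A\text{ for }1\le i\le k\},\\
  F&=\{x_i\notin A\text{ for }L\le i\le m-2L\}.
\end{align*}
Shifting time by $2L$, we find
\begin{equation}\label{eq:EF}
  |a_m-a_{m+1}-\Pbb(E\cap F)|\le b,\qquad \Pbb(E)=\kappa,\qquad
  |\Pbb(F)-a_m|\le3L\mu(A).
\end{equation}
Define $\hat E$ by replacing each $x_i$ in $E$ with $p_i(u)$, and $\hat F$ by
replacing each $x_i$ in $F$ with $p_i(s)$. These events are determined by $u$
and by $s$ respectively.

Let $\mathcal N$ be the event that $|\dist(x_i,T^jy)-r|\le n^{-4}$ for some
$-2L\le i\le n$ and some $j<n$ with $T^jy\in H$. On $Z_n\setminus\mathcal N$,
the events $E$ and $\hat E$ coincide, and so do $F$ and $\hat F$. The relevant
annuli have volume $O(n^{-4})$, and $h$ is bounded on $H$. Hence
$\int\Pbb(\mathcal N)\dd\mu(y)\le Cn^{-2}$. Discarding a set of points $y$ of
measure $O(1/n)$, we may assume that $\Pbb(\mathcal N)\le1/n$.

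Then $\Pbb(F\triangle\hat F)\le\Pbb(Z_n^c)+1/n$. Moreover
$\Pbb(F\triangle\sigma^{-1}F)\le2\mu(A)$. Therefore
$\Pbb(\hat F\triangle\sigma^{-1}\hat F)\le\eta_n$, for a sequence $\eta_n\to0$
that depends neither on $m$ nor on $y$. Lemma~\ref{lem:memory} gives
\[
  |\Pbb(\hat E\cap\hat F)-\Pbb(\hat E)\Pbb(\hat F)|
  \le\int_{\hat E}\delta_{\eta_n}(u)\dd\Pbb.
\]
The number $\Delta=\Pbb(\mathcal N)+\Pbb((E\cup\hat E)\setminus Z_n)$ bounds both
$|\Pbb(\hat E)-\kappa|$ and $|\Pbb(\hat E\cap\hat F)-\Pbb(E\cap F)|$. Together
with~\eqref{eq:EF} and $\kappa\le C/n$, this yields
\[
  |a_m-a_{m+1}-\kappa a_m|
  \le b+2\Delta+\int_{\hat E}\delta_{\eta_n}(u)\dd\Pbb+o(1/n),
\]
uniformly in $m$ and in the remaining $y$.

We now average over $y$. For each fixed $x$, the set of $y$ such that
$x\in E\cup\hat E$ has measure at most $C/n$, by the second bound
in~\eqref{eq:spread}. Since $Z_n$ and $\delta_{\eta_n}$ do not depend on $y$,
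\[
  \int\Bigl(\Delta+\int_{\hat E}\delta_{\eta_n}(u)\dd\Pbb\Bigr)\dd\mu(y)
  \le\frac C{n^2}+\frac Cn\Bigl(\Pbb(Z_n^c)+\int\delta_{\eta_n}(u)\dd\Pbb\Bigr)
  =o(1/n).
\]
Summing over $m$ in~\eqref{eq:telescope} concludes the proof.
\end{proof}

\subsection{Short returns}\label{subsec:short}

Let $x$ and $y$ now be two full orbits. We look at them from an encounter. Set
\[
  R_{i,l}=\{(x,y):y_l\in H,\ \dist(x_i,y_l)\le r\},
\]
and let $Q_n$ be the restriction of $n^2\,\Pbb^{\otimes2}$ to $R_{0,0}$.
By~\eqref{eq:regular}, both marginals of $Q_n$ are bounded by $C\,\Pbb$. So a
condition on $x$ alone, or on $y$ alone, that is unlikely for $\Pbb$ is also
unlikely for $Q_n$.

\begin{lem}\label{lem:isolated}
Under the assumptions of Proposition~\ref{prop:short}:
\begin{enumerate}
\item $Q_n(R_{i,l})\to0$ for all fixed $i\ge0$ and $l\ne i$.
\item Let $U_{n,k}$ be the union of the $R_{i,l}$ with $0\le i\le3L$,
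  $|l|\le n$ and $\max(i,|l|)>k$. Then
  $\lim_{k\to\infty}\limsup_{n\to\infty}Q_n(U_{n,k})=0$.
\end{enumerate}
\end{lem}

\begin{proof}
On $R_{0,0}\cap R_{i,l}$ we have
\[
  \dist(y_i,y_l)\le r+\sup_{z\in B(y_0,r)}\dist(T^iz,y_i).
\]
The right hand side tends to $0$ almost surely, as $T^i$ is continuous at almost
every point. The left hand side is almost surely positive, as $\mu$ is ergodic
and has no atom. The first assertion follows. For the second, we distinguish
two ranges of $l$.

\smallskip
\emph{Case 1: $|l|<2L$.} Put $m=\max(i,|l|)$, so that $k<m\le3L$. Choose
$\epsilon$ so small that $re^{24\epsilon L/\alpha}\le r^{1/2}$ for large $n$,
and let $\Gamma$ be large. Discard the pairs for which $h(x_0)>\Gamma$, and
those for which one of $x_0$, $y_0$, $y_{-m'}$ fails to be $m'$-good for some
$m'>k$. By Lemma~\ref{lem:good}, their $Q_n$-measure tends to $0$ as
$k,\Gamma\to\infty$, uniformly in $n$. For the remaining pairs in
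$R_{0,0}\cap R_{i,l}$, there are three possibilities.
\begin{itemize}
\item If $m=i$, fix $y$. Then $x_0$ is an $m$-good point of $B(y_0,r)$, and
  $T^mx_0\in B(y_l,r)$.
\item If $m=l$, fix $x$. Then $y_0$ is an $m$-good point of $H\cap B(x_0,r)$,
  and $T^my_0\in B(x_i,r)$.
\item If $m=-l$, fix $x$. Then $y_l$ is an $m$-good point of $H\cap B(x_i,r)$,
  and $T^my_l\in B(x_0,r)$.
\end{itemize}
Each time, the point that is not fixed has law $\mu$ and lies in a set where
$h\le C\Gamma$. By Lemma~\ref{lem:linear}, the contribution of $(i,l)$ is at
most $C\Gamma(e^{-\lambda m/2}+r^{1/2})$. There are $O(m)$ pairs $(i,l)$ for
each $m$, so the total is at most
\[
  C\Gamma\Bigl(\sum_{m>k}me^{-\lambda m/2}+L^2r^{1/2}\Bigr).
\]
Let $n$, then $k$, then $\Gamma$ tend to infinity.

\smallskip
\emph{Case 2: $2L\le|l|\le n$.} Consider first all the positive values of $l$
together. Let $u$ and $s$ be the variables attached to the orbit $\sigma^Ly$.
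We may assume that $\sigma^Ly\in Z_n$, at a cost $C\,\Pbb(Z_n^c)$. Fix $x$, and
let $I$ be the set of $0\le i\le3L$ such that $B(x_i,r)$ meets $H$. The
encounter $R_{0,0}$ implies the event
\[
  E=\{\dist(p_{-L}(u),x_0)\le2r,\ \dist(p_{-L}(u),H)\le r\}.
\]
Each encounter $R_{i,l}$ in the present range implies the event
\[
  F=\{\dist(p_j(s),x_i)\le2r\text{ for some }i\in I\text{ and }L\le j\le n\}.
\]
By~\eqref{eq:regular},
\[
  \Pbb(F)\le\Pbb(Z_n^c)+n\sum_{i\in I}\mu(B(x_i,3r))\le\Pbb(Z_n^c)+CL/n .
\]
Call $\eta_n$ the right hand side, which tends to $0$ and does not depend on
$x$. Then $\Pbb(F\triangle\sigma^{-1}F)\le2\eta_n$, and Lemma~\ref{lem:memory}
gives
\[
  \Pbb(E\cap F)\le\int_E\bigl(\eta_n+\delta_{2\eta_n}(u)\bigr)\dd\Pbb.
\]
For fixed $u$, the set of $x$ for which $E$ holds has measure at most $Cr^d$,
again by~\eqref{eq:regular}. Integrating over $x$ and multiplying by $n^2$, we
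get a contribution at most
$C(\eta_n+\int\delta_{2\eta_n}(u)\dd\Pbb)$, which tends to $0$.

For negative $l$, use the orbit $\sigma^{-L}y$. The point $y_0$ is then
approximated by $p_L(s)$, and the points $y_l$ by the $p_{-j}(u)$ with
$L\le j\le n$. The same computation applies, with $u$ and $s$ exchanged.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:short}]
If $x_0\in A$, then $R_{0,j}$ holds for some $j<n$. A union bound over $j$ and
the stationarity of $y$ give $n\int b_{n,k}\dd\mu\le Q_n(U_{n,k})$.
Lemma~\ref{lem:isolated} concludes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rate}]
For $w\in H$, let
\[
  V(w)=\{z\in B(w,r):T^iz\notin B(T^iw,r)
  \text{ whenever }1\le i\le k\text{ and }T^iw\in H\},
\]
and let $V(w)=\emptyset$ for $w\notin H$. We compare $\sum_{j<n}1_{V(y_j)}(z)$
with the indicator of the set defining $\kappa_{n,k}$. Call $j<n$ active if
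$y_j\in H$ and $z\in B(y_j,r)$. Call an active index $j$ exceptional if
$j\ge n-k$, or if $T^iz\in B(y_l,r)$ for some $0\le i\le k$ and $0\le l<n$ with
$y_l\in H$ and $l\ne j+i$.

If no index is active, both functions vanish. If exactly one index is active
and it is not exceptional, they agree. If several are active, all of them are
exceptional. So the difference of the two functions is always bounded by the
number of exceptional indices. Consequently,
\[
  n\int\Bigl|\kappa_{n,k}-\sum_{j<n}\mu(V(y_j))\Bigr|\dd\Pbb(y)
  \le\frac{Ck}n+Q_n\Bigl(\bigcup_{0\le i\le k,\ |l|\le n,\ l\ne i}R_{i,l}\Bigr).
\]
For any $k'$, this union is contained in $U_{n,k'}$ together with finitely many
sets $R_{i,l}$ with $l\ne i$. By Lemma~\ref{lem:isolated}, the right hand side
tends to $0$.

The functions $\varphi_r(w)=r^{-d}\mu(V(w))$ are uniformly bounded. For almost
every $w\in H$, the point $w$ is a Lebesgue point of $h$, and $T,\dots,T^k$ are
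differentiable at $w$. The sets $\{v:|D_wT^iv|=1\}$ are Lebesgue null.
Rescaling by $r$, we see that $\varphi_r(w)$ tends to
\[
  \varphi(w)=1_H(w)h(w)\Leb\{|v|\le1:|D_wT^iv|>1
  \text{ whenever }1\le i\le k\text{ and }T^iw\in H\}.
\]
So $\varphi_r\to\varphi$ in $L^1(\mu)$. By the ergodic theorem,
\[
  n\sum_{j<n}\mu(V(y_j))=\frac{t^d}n\sum_{j<n}\varphi_r(y_j)
  \longrightarrow t^d\int\varphi\dd\mu=t^dK_{H,k}
\]
in $L^1$, as desired.
\end{proof}

\subsection{The almost sure bound}\label{subsec:as}

To use the Borel--Cantelli lemma we need summable errors, which
Lemma~\ref{lem:memory} does not provide. Instead, we observe each orbit only
after the times at which its past lies in a fixed favorable set. The ergodic
theorem supplies enough such times, and the rest is a birthday problem with
exponentially small errors.

\begin{proof}[Proof of Theorem~\ref{thm:as}]
Fix $D'>D$ and $0<\epsilon<1$. In this proof $n$ is a large power of $2$, and
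\[
  r=n^{-(2-\epsilon)/D'},\qquad L=\lceil2c^{-1}\log(1/r)\rceil,\qquad
  N=\lfloor n/L^2\rfloor .
\]

\emph{Sampling.} As $L^1$ is separable, there are a probability density $G_0$
with respect to the law of $s$, a constant $C_0$, and a set $U$ of values of $u$
of positive probability, such that for $u\in U$
\[
  \|G(u,\cdot)-G_0\|_1\le\tfrac1{20},\qquad C^-(u)\le C_0,\qquad
  \Pbb(C^+>C_0\mid u)\le\tfrac1{20}.
\]
We assume that $C_0e^{-cL}\le r$. Let $\nu$ be the law of $p_L(s)$ when $s$ has
density $G_0$.

By (a), the $\sigma$-algebras $\mathcal F_i$ generated by $u\circ\sigma^i$ form
a filtration. Let $\tau_1$ be the first time $i\ge0$ with
$u\circ\sigma^i\in U$, and let $\tau_{m+1}$ be the first such time
$i\ge\tau_m+2L$. These are stopping times. The visits to $U$ have positive
frequency, and each step skips at most $2L$ of them. So, almost surely,
$\tau_{N+1}<n$ for all large $n$.

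By (b), the point
\[
  w_m=p_{\tau_m+L-\tau_{m+1}}(u\circ\sigma^{\tau_{m+1}})
\]
is within distance $r$ of $x_{\tau_m+L}$, and it is
$\mathcal F_{\tau_{m+1}}$-measurable. Let $\nu_m$ be the conditional law given
$\mathcal F_{\tau_m}$ of $p_L(s\circ\sigma^{\tau_m})$, restricted to the event
$\{C^+\circ\sigma^{\tau_m}\le C_0\}$. On this event, the latter point is within
$2r$ of $w_m$. By the choice of $U$,
\begin{equation}\label{eq:close}
  |\nu_m(B)-\nu(B)|\le\tfrac1{10}\qquad\text{for every Borel set }B.
\end{equation}
We denote by primes the same objects for the orbit $y$.

\smallskip
\emph{Cells.} Partition $M$ into cells of diameter at most $r$, so that every
ball of radius $2r$ meets a bounded number of cells. The set
$\{z:\mu(B(z,r/2))\ge r^{D'}\}$ has measure tending to $1$, and it is covered by
at most $r^{-D'}$ balls of radius $r$. Let $\mathcal Q$ be the family of cells
meeting its $r$-neighborhood. Then $\#\mathcal Q\le Cn^{2-\epsilon}$, and
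$p_L(s)$ lies in a cell of $\mathcal Q$ with probability tending to $1$. As
$G_0$ is a fixed integrable function, $\nu(\bigcup\mathcal Q)\ge9/10$ for large
$n$.

\smallskip
\emph{The orbit of $y$ visits many cells.} Fix $x$, and let
$\bar\nu=N^{-1}\sum_{m\le N}\nu_m$, which also satisfies~\eqref{eq:close}. Call
a cell of $\mathcal Q$ heavy if its $\bar\nu$-measure is at least
$1/(10\#\mathcal Q)$. The heavy cells have total $\bar\nu$-measure at least
$7/10$.

Let $S_m$ be the union of the cells that meet $B(w_j',2r)$ for some $j\le m$.
It depends only on $y$. If $\bar\nu(S_{m-1})\le1/10$, then the heavy cells
outside $S_{m-1}$ have $\bar\nu$-measure at least $6/10$, hence
$\nu_m'$-measure at least $4/10$ by~\eqref{eq:close}. In this case $S_m$
contains a new heavy cell with probability at least $4/10$, given
$\mathcal F'_{\tau'_m}$. By Azuma's inequality, outside a set of $y$ of
probability $e^{-N/C}$,
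\[
  \sum_{m\le N}\nu_m(S_N)=N\bar\nu(S_N)
  \ge\min\Bigl(\frac N{10},\frac{N^2}{50\,\#\mathcal Q}\Bigr)\ge n^{\epsilon/2}.
\]

\emph{The orbit of $x$ finds one of them.} Now fix $y$. The event
$E_m=\{\dist(w_m,S_N)\le2r\}$ belongs to $\mathcal F_{\tau_{m+1}}$, and its
probability given $\mathcal F_{\tau_m}$ is at least $\nu_m(S_N)$. As
$(1-p)e^p\le1$, the product $\prod_{m\le N}1_{E_m^c}\,e^{\nu_m(S_N)}$ has
expectation at most $1$. So the probability that no $E_m$ occurs while
$\sum_m\nu_m(S_N)\ge n^{\epsilon/2}$ is at most $\exp(-n^{\epsilon/2})$.

By Fubini's theorem and the Borel--Cantelli lemma, almost surely some $E_m$ with
$m\le N$ occurs for every large $n$. Then
$\dist(x_{\tau_m+L},y_{\tau_j'+L})\le7r$ for some $j\le N$, and both times are
less than $n$. Hence $m_n\le7n^{-(2-\epsilon)/D'}$ for all large powers of $2$.
Since $m_n$ is nonincreasing, we get
$\liminf(-\log m_n/\log n)\ge(2-\epsilon)/D'$ along all integers. Finally, let
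$\epsilon\to0$ and $D'\to D$.
\end{proof}

\end{document}
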